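\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{note}{Note}
\newtheorem*{notation}{Notation}
\newtheorem{obs}{Observation}

\DeclareMathOperator{\df}{def}

\title{Two Variants of Hadwiger's Conjecture: Clique Immersions and Odd Clique Minors in Line Graphs of Multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The line graph $L(H)$ of a loopless multigraph $H$ is the simple graph on $E(H)$ in which two edges are adjacent when they have a common end. Its chromatic number is the chromatic index $\chi'(H)$. Reed and Seymour proved Hadwiger's conjecture for all such graphs. Two well-studied variants of the conjecture were known for $L(H)$ only under restrictions on the parallel edges of $H$. We remove these restrictions.
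\smallskip

\noindent 1. {\itshape The immersion conjecture:} Abu-Khzam and Langston conjectured that every graph $G$ contains an immersion of $K_{\chi(G)}$. Guyer and McDonald proved this for $L(H)$ when all edges of $H$ have the same multiplicity, and left general line graphs open. We prove it for every line graph.
\smallskip

\noindent 2. {\itshape Odd Hadwiger's conjecture:} Gerards and Seymour conjectured that every graph $G$ contains $K_{\chi(G)}$ as an odd minor. This is false in general, but Steiner proved it for line graphs of simple graphs. We prove it for every line graph, which strengthens the theorem of Reed and Seymour.
\smallskip

Our starting point is a construction of Basavaraju, Chandran, Francis and Naskar for total graphs, in which the edges at a vertex of maximum degree are supplemented by edge-disjoint spanning trees of the remaining graph. That construction assumes high connectivity. Using the Goldberg--Seymour theorem, we obtain the connectivity we need from criticality.
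\end{abstract}

\section{Introduction}

\subsection{Hadwiger's conjecture on line graphs}

In this paper a \textit{graph} is finite and simple, while a \textit{multigraph} may have parallel edges but has no loops. The \textit{line graph} $L(H)$ of a multigraph $H$ is the graph on $E(H)$ in which two edges are adjacent when they have at least one common end. Thus $\chi(L(H))$ equals the chromatic index $\chi'(H)$. The edges at a vertex of $H$ form a clique of $L(H)$, so $L(H)$ has a clique whose order is the maximum degree $\Delta(H)$.

Hadwiger \cite{had} conjectured in 1943 that every graph $G$ has a $K_{\chi(G)}$-minor. A counterexample was announced in 2026 \cite{openai}. For line graphs the conjecture is a theorem.

\begin{thm}[Reed and Seymour \cite{rs}]\label{rs}
For every multigraph $H$, the graph $L(H)$ has a clique minor of order $\chi'(H)$.
\end{thm}

Parallel edges matter in questions of this kind. If $H$ is simple, then $\chi'(H)\le\Delta(H)+1$ by Vizing's theorem, and a clique has to be enlarged by one vertex at most. For multigraphs $\chi'(H)$ can be as large as $3\Delta(H)/2$.

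\begin{rem}
Haj\'os' conjecture, which asks for a subdivision of $K_{\chi(G)}$, separates the two cases. Thomassen \cite{thomassen} proved it for line graphs of simple graphs, whereas Catlin's counterexamples \cite{catlin} are line graphs of multigraphs.
\end{rem}

\subsection{Two variants: immersions and odd minors}

A graph $G$ contains an \textit{immersion} of $K_t$ if it has $t$ distinct vertices, called \textit{terminals}, and $\binom t2$ pairwise edge-disjoint paths, one between each two terminals. The following conjecture is due to Abu-Khzam and Langston \cite{akl}. Lescure and Meyniel \cite{lm} had earlier proposed the \textit{strong} form, in which no path passes through a terminal.

\begin{conj}[Immersion conjecture]\label{akl}
Every graph $G$ contains an immersion of $K_{\chi(G)}$.
\end{conj}

The conjecture holds when $\chi(G)\le7$ \cite{lm,dkmo}, and a recent preprint \cite{dahlke} treats graphs of independence number two. For line graphs of simple graphs it follows from Thomassen's theorem. Guyer and McDonald \cite{gm} proved it for $L(H)$ when $H$ arises from a simple graph by giving all edges the same multiplicity. For the same multigraphs, Jim\'enez, Quiroz and Thraves Caro \cite{jqt} obtained immersions in which all paths have odd length. Guyer and McDonald point out that the general case is open.

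\begin{problem}\label{p1}
Does Conjecture~\ref{akl} hold for the line graph of every multigraph?
\end{problem}

An \textit{odd $K_t$-minor} of $G$ consists of $t$ disjoint nonempty sets of vertices, called \textit{branch sets}, and a coloring of their vertices red and blue, with two properties. Each branch set is connected by edges whose ends have different colors, and any two branch sets are joined by an edge whose ends have the same color. Gerards and Seymour (see \cite{jt}) conjectured that every graph $G$ has an odd $K_{\chi(G)}$-minor. This statement, known as \textit{odd Hadwiger's conjecture}, was disproved by K\"uhn, Sauermann, Steiner and Wigderson \cite{kssw}. Steiner \cite{steiner} proved it for line graphs of simple graphs. To our knowledge, the odd version of Theorem~\ref{rs} has remained open.

\begin{problem}\label{p2}
Does odd Hadwiger's conjecture hold for the line graph of every multigraph?
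\end{problem}

\subsection{Our contribution to odd Hadwiger's conjecture}

In Theorem~\ref{odd} we answer Problem~\ref{p2}:
\begin{center}
\textit{For every multigraph $H$, the graph $L(H)$ has an odd $K_{\chi'(H)}$-minor.}
\end{center}

The idea comes from Basavaraju, Chandran, Francis and Naskar \cite{bcfn}. They build clique minors in a total graph by taking the edges at a vertex $z$ of maximum degree as singleton branch sets, and adding edge-disjoint spanning trees of the graph with $z$ deleted. For a small number of extra branch sets they obtain enough connectivity from criticality, by permuting colors across a separation. For more branch sets they assume it.

We show that one additional edge per tree takes care of all parity requirements. We then show that a critical multigraph either has the required trees and edges, or can be reduced to a smaller multigraph along two-colored paths of odd length.

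\subsection{Our contribution to the immersion conjecture}

In Theorem~\ref{imm} we answer Problem~\ref{p1}:
\begin{center}
\textit{For every multigraph $H$, the graph $L(H)$ contains an immersion of $K_{\chi'(H)}$.}
\end{center}

Once more we enlarge a clique of edges at one vertex. However, the reduction to smaller multigraphs contracts edges of $L(H)$, and this is not permitted for immersions. We therefore stay inside one critical multigraph.

Section~\ref{sec:hub} handles the case $\chi'(H)=\Delta(H)+1$ by permuting colors across many separations at once. For the remaining case, Section~\ref{sec:conn} finds edge-disjoint paths in $H$ whose inner vertices have large degree. Section~\ref{sec:route} uses these degrees to route many edge-disjoint paths of $L(H)$ along each path of $H$.

\begin{rem}
Configuration (A) of Lemma~\ref{structure}, a bundle of parallel edges together with paths to it from a third vertex, is borrowed from the proof of Theorem~\ref{rs}. The use of minimal sides of minimum cuts in Section~\ref{sec:conn} is a standard technique going back to Gomory and Hu \cite{gh}. Both of our theorems depend on the Goldberg--Seymour theorem, stated below.
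\end{rem}

\section{Edge coloring and critical multigraphs}

\begin{notation}
Let $H=(V,E)$ be a multigraph with $n$ vertices. We write $E(x)$ for the set of edges at $x$. For $X\subseteq V$, let $e(X)$ and $d(X)$ count the edges with both ends and with exactly one end in $X$, respectively. For disjoint $X,Y\subseteq V$, let $\mu(X,Y)$ count the edges between them, and let
\[\lambda(X,Y)=\min\{d(Z):X\subseteq Z\subseteq V\setminus Y\}.\]
By Menger's theorem, $\lambda(X,Y)$ is the largest number of edge-disjoint paths from $X$ to $Y$. We omit braces around single vertices, and write $X+x$ and $X-x$ for adding and removing a vertex. A set is \textit{odd} or \textit{even} according to its size. The \textit{density} $\Gamma(H)$ is the maximum of $2e(U)/(|U|-1)$ over odd sets $U$ with $|U|\ge3$, and is $0$ if $n\le 2$.
\end{notation}

Besides the theorems of Menger and Hall and integral network flows, we use four known results.

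\begin{thm}[Goldberg--Seymour theorem; Chen, Jing and Zang \cite{cjz}]\label{gs}
Every multigraph $H$ satisfies $\chi'(H)\le\max\{\Delta(H)+1,\lceil\Gamma(H)\rceil\}$.
\end{thm}

\begin{thm}[Seymour \cite{sp}]\label{sp}
If a multigraph $H$ has no $K_4$-minor, then $\chi'(H)=\max\{\Delta(H),\lceil\Gamma(H)\rceil\}$.
\end{thm}

\begin{thm}[Tutte; Nash-Williams; see \cite{schrijver}]\label{nw}
A multigraph has $s$ edge-disjoint spanning trees provided that, whenever its vertex set is partitioned into $p$ nonempty parts, at least $s(p-1)$ edges join different parts.
\end{thm}

\begin{thm}[K\H{o}nig's theorem, equalized form; see \cite{schrijver}]\label{konig}
A bipartite multigraph of maximum degree at most $r$ has a proper edge coloring with $r$ colors in which the sizes of any two color classes differ by at most one.
\end{thm}

\begin{defn}[critical multigraph]
A multigraph $H$ without isolated vertices is \textit{$t$-critical} if $\chi'(H)=t$ and the deletion of any edge lowers the chromatic index. We call it \textit{nontrivial} if $\Delta(H)<t$ and $n\ge4$. For such a multigraph we always put
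\[k=t-1,\qquad \df(x)=k-d(x),\qquad \df(X)=\sum_{x\in X}\df(x).\]
\end{defn}

\begin{obs}\label{trivial}
Every multigraph with chromatic index $t\ge1$ contains a $t$-critical multigraph $H$. Unless $H$ is nontrivial, $L(H)$ has a clique of order $t$. Indeed, if $n\le3$ then any two edges of $H$ are adjacent.
\end{obs}

The following facts are standard.

\begin{lem}\label{basic}
Let $H$ be a nontrivial $t$-critical multigraph.
\begin{enumerate}[label=(\alph*)]
\item $H-z$ is connected for every vertex $z$.
\item $L(H)$ has minimum degree at least $k$. Equivalently, $d(x)+d(y)-\mu(x,y)\ge t$ for adjacent $x,y$.
\item If $\Delta(H)\le k-1$, then $\Gamma(H)>k$.
\item If $\Gamma(H)>k$, then $n$ is odd, $|E|=k(n-1)/2+1$, and $d(U)\ge k-\df(U)$ for every odd set $U\ne V$. Moreover,
\begin{equation}\label{degree}
\df(V)=k-2\qquad\text{and}\qquad d(x)=2+\df(V-x)\quad\text{for all }x\in V.
\end{equation}
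\end{enumerate}
\end{lem}

\begin{proof}
If (a) fails, then $H$ is the union of two multigraphs with fewer edges that share at most one vertex. Color each with $k$ colors. As $\Delta(H)\le k$, a permutation of the colors in one of them makes the colorings compatible, a contradiction. If an edge $f$ has fewer than $k$ neighbors in $L(H)$, then a $k$-edge-coloring of $H-f$ extends to $H$. This gives (b). Part (c) follows from Theorem~\ref{gs}.

For (d), let $U\ne V$ be odd. Then $H[U]$ is $k$-edge-colorable, so $e(U)\le k(|U|-1)/2$. Hence $d(U)=k|U|-\df(U)-2e(U)\ge k-\df(U)$. Also, $\Gamma(H)>k$ can only be witnessed by $V$. So $n$ is odd and $|E|\ge k(n-1)/2+1$. Equality holds because deleting an edge makes $H$ $k$-edge-colorable. Finally $\df(V)=kn-2|E|=k-2$, which gives \eqref{degree}.
\end{proof}

\section{Spanning trees and odd Hadwiger's conjecture for line graphs}

We begin with a parity version of the construction in \cite{bcfn}.

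\begin{lem}\label{trees}
Let $z$ be a vertex of a multigraph $H$. Suppose that $H-z$ has $s$ edge-disjoint spanning trees, and at least $s$ edges outside these trees. Then $L(H)$ has an odd $K_{d(z)+s}$-minor.
\end{lem}

\begin{proof}
Let $T_1,\ldots,T_s$ be the trees and let $e_1,\ldots,e_s$ be distinct further edges. Root $T_i$ at an end of $e_i$, and regard $e_i$ as the parent edge of the root. We color $E_i=E(T_i)\cup\{e_i\}$ from the leaves upwards. The parent edge of a vertex $x$ becomes red if no edge from $x$ to a child is red, and blue otherwise.

Now every vertex of $H-z$ is an end of a red edge of $E_i$. The set formed by the parent edge and the child edges of $x$ is a clique of $L(H)$, and it either has one member or contains both colors. So it is connected by adjacencies between different colors. The sets belonging to a vertex and to its parent intersect, and hence $E_i$ is connected in the same way.

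Take as branch sets $E_1,\ldots,E_s$ and the single edges of $E(z)$, the latter colored red. The edges of $E(z)$ are pairwise adjacent. An edge $zx$ meets a red edge of each $E_i$ at $x$. Red edges of $E_i$ and $E_j$ meet at every vertex of $H-z$.
\end{proof}

\begin{lem}\label{oddpaths}
Let $U\subseteq V(H)$, and let $P_1,\ldots,P_m$ be edge-disjoint paths of odd length, each with both ends in $U$ and with no edge in $H[U]$. Obtain $H'$ from $H[U]$ by adding, for each $i$, an edge $f_i$ between the ends of $P_i$. If $L(H')$ has an odd $K_t$-minor, then so does $L(H)$.
\end{lem}

\begin{proof}
If $f_i$ lies in a branch set, replace it by the edges of $P_i$. Color them alternately, so that the first and the last have the color of $f_i$. Every adjacency at a vertex of $U$ is then reproduced with the same pair of colors, and the edges of $P_i$ are connected by adjacencies between different colors.
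\end{proof}

\begin{thm}\label{odd}
For every multigraph $H$, the graph $L(H)$ has an odd $K_{\chi'(H)}$-minor.
\end{thm}

\begin{proof}
Let $t=\chi'(H)$. We use induction on $n$. By Observation~\ref{trivial} we may assume that $H$ is nontrivial and $t$-critical, so $k\ge2$. If $k=2$, then $H$ and $L(H)$ are odd cycles. Two adjacent red vertices of $L(H)$ and the remaining path, colored alternately with red ends, form an odd $K_3$-minor. So let $k\ge3$. Let $z$ be a vertex of maximum degree and put $s=t-d(z)=\df(z)+1$.
\medskip

\noindent\textbf{Case 1:} $\Delta(H)=k$.
\smallskip

Here $s=1$ and $H-z$ is connected. So Lemma~\ref{trees} applies unless $H-z$ is a tree. Suppose that it is a tree. Then $H$ has no $K_4$-minor, and Theorem~\ref{sp} gives $\Gamma(H)>k$. By Lemma~\ref{basic}(d), $n\ge5$ and $k+n-2=k(n-1)/2+1$. This equation says that $(k-2)(n-3)=0$, which is false.
\medskip

In the other two cases $\Delta(H)\le k-1$, so Lemma~\ref{basic}(d) applies and $n\ge5$.
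\medskip

\noindent\textbf{Case 2:} Some odd set $U$ with $3\le|U|\le n-2$ has $d(U)\le k$.
\smallskip

Since $2e(U)=k|U|-\df(U)-d(U)>0$, there is an edge $f$ inside $U$. Color $H-f$ with $k$ colors. This multigraph has $k(n-1)/2$ edges, so every color is missing at exactly one vertex. Let $c_\gamma$ be the number of edges of color $\gamma$ that leave $U$. As $\sum_\gamma(c_\gamma-1)\le0$, we can assign to the colors $\gamma$ with $c_\gamma\ge2$ distinct colors $\gamma'$ with $c_{\gamma'}=0$. Since $U$ is odd, the vertex missing $\gamma'$ lies in $U$.

Consider the edges of color $\gamma$ or $\gamma'$ that have an end outside $U$. In the subgraph they form, $c_\gamma$ vertices of $U$ have degree one, and the other vertices of $U$ have degree zero. All vertices outside $U$, except at most one, have degree two. So this subgraph contains $\lfloor c_\gamma/2\rfloor$ disjoint paths with both ends in $U$. These paths begin and end with color $\gamma$, and therefore have odd length. Paths belonging to different colors $\gamma$ are edge-disjoint.

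Form $H'$ from all these paths as in Lemma~\ref{oddpaths}. Every color $\gamma$ appears on at least $(|U|-1)/2-\lfloor c_\gamma/2\rfloor$ edges inside $U$. Counting $f$ as well, $H'$ has at least $k(|U|-1)/2+1$ edges. Thus $\chi'(H')\ge t$, and we finish by induction and Lemma~\ref{oddpaths}.
\medskip

\noindent\textbf{Case 3:} Every odd set $U$ with $3\le|U|\le n-2$ has $d(U)\ge k+1$.
\smallskip

We have $s\ge2$, and $k-2=\df(V)\ge5(s-1)$. Hence $k\ge5s-3\ge3s$. For a nonempty proper subset $X$ of $V-z$, let $X'=(V-z)\setminus X$ and $c(X)=\mu(X,X')$.

If $X$ is even, then so is $X'$, and
\[2c(X)+d(z)=d(X+z)+d(X'+z)\ge2k+2.\]
As $d(z)=k+1-s$, this gives $c(X)\ge(k+1+s)/2\ge2s$. If $X$ is odd, then $c(X)\ge k-\df(X)-\mu(z,X)$ by Lemma~\ref{basic}(d).

Partition $V-z$ into $p\ge2$ parts, of which $q$ are odd. The number $q$ is even. If $q\ge2$, then the sum of $c(X)$ over the odd parts is at least
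\[qk-\df(V-z)-d(z)=(q-2)k+2s\ge2s(q-1).\]
Whether or not $q=0$, the sum over all parts is therefore at least $2s(p-1)$. By Theorem~\ref{nw}, $H-z$ has $s$ edge-disjoint spanning trees. They contain $s(n-2)$ edges, while
\[|E(H-z)|=\frac{k(n-3)}2+s\ge\frac{3s(n-3)}2+s\ge s(n-2)+s.\]
Lemma~\ref{trees} now gives an odd $K_t$-minor.
\end{proof}

\section{Maximum degree and clique immersions}\label{sec:hub}

We turn to immersions. In this section the clique at a vertex of maximum degree lacks only one terminal.

\begin{thm}\label{hub}
If $H$ is a nontrivial $t$-critical multigraph with $\Delta(H)=k$, then $L(H)$ contains an immersion of $K_t$.
\end{thm}

\begin{proof}
Let $d(z)=k$, $K=E(z)$ and $E'=E\setminus K$. By Lemma~\ref{basic}(a), every vertex other than $z$ is an end of an edge of $E'$. For $F\subseteq E'$, let $g(F)$ be the number of edges of $L(H)$ between $F$ and $E'\setminus F$, plus the number of members of $K$ that have a neighbor in $F$. Call $F$ \textit{small} if $g(F)\le k-1$.

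Build a network as follows. The edges of $L(H-z)$ have capacity one. There is an arc of infinite capacity from each member of $E'$ to each of its neighbors in $K$, and an arc of capacity one from each member of $K$ to a new sink. A minimum cut between $f\in E'$ and the sink has capacity $\min\{g(F):f\in F\subseteq E'\}$. So if $f$ lies in no small set, an integral flow gives edge-disjoint paths from $f$ to all $k$ members of $K$, using no edge inside the clique $K$. Then $K\cup\{f\}$ is the terminal set of an immersion.

We may therefore suppose that the small sets cover $E'$. We shall color $H$ with $k$ colors, which is a contradiction.

\begin{claim}
$E'$ has a partition into small sets, and no small set separates two parallel edges.
\end{claim}

The first term of $g$ is a cut function and the second is monotone. Hence
\[g(F\setminus F')+g(F'\setminus F)\le g(F)+g(F').\]
If two small sets in a cover intersect, one of them can thus be replaced by its difference with the other. So a cover of least total size is a partition. Next suppose that $f\in F$ and $f'\in E'\setminus F$ are parallel. The pair $ff'$ contributes to $g(F)$. Every other neighbor $h$ of $f$ is also a neighbor of $f'$, and contributes either as a member of $K$ or through one of the pairs $fh,f'h$. So $g(F)\ge k$ by Lemma~\ref{basic}(b). This proves the claim.
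\medskip

Let $F_1,\ldots,F_m$ be the nonempty parts of such a partition. We have $m\ge2$ because $g(E')=k$. Let $X_i$ be the set of vertices of $H-z$ whose edges in $E'$ all belong to $F_i$. Let $S_i$ be the set of vertices that have edges both in $F_i$ and in $E'\setminus F_i$.

A vertex $x\in S_i$ with $p$ edges in $F_i$ and $q$ edges in $E'\setminus F_i$ contributes $pq+\mu(x,z)\ge d(x)-1$ to $g(F_i)$. By the claim, no pair is counted at two vertices. Consequently
\begin{equation}\label{small}
\sum_{x\in S_i}(d(x)-1)\le k-\mu(z,X_i)-1.
\end{equation}

Give the edges of $K$ the colors $1,\ldots,k$. By criticality, this extends to a proper $k$-edge-coloring $\varphi_i$ of $K\cup F_i$ for each $i$. Let $C_i$ be the set of colors on the edges between $z$ and $X_i$, and let $N_i$ be the set of the other $k-\mu(z,X_i)$ colors.

First, for all $i$, give every edge $f\in F_i$ with $\varphi_i(f)\in C_i$ the color $\varphi_i(f)$. There is no conflict at a vertex of $X_i$, since all its edges lie in $K\cup F_i$. There is none at a vertex $x\ne z$ outside $\bigcup_iX_i$ either, since the sets $C_i$ are pairwise disjoint and contain no color of an edge $zx$.

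Now treat $i=1,\ldots,m$ in turn. We give each uncolored edge $f\in F_i$ the color $\pi(\varphi_i(f))$, for a permutation $\pi$ of $N_i$ to be chosen. Conflicts can arise only at vertices $x\in S_i$. Let $P_x$ be the set of $\varphi_i$-colors of the uncolored edges of $F_i$ at $x$. Let $Q_x$ be the set of colors of $N_i$ already present at $x$. Then $|P_x|+|Q_x|\le d(x)$, and we need $\pi(P_x)\cap Q_x=\emptyset$ for all $x\in S_i$.

If there is no such $\pi$, Hall's theorem gives nonempty sets $P,Q\subseteq N_i$ with
\[|P|+|Q|\ge|N_i|+1\qquad\text{and}\qquad P\times Q\subseteq\bigcup_{x\in S_i}P_x\times Q_x.\]
So the complete bipartite graph on disjoint copies of $P$ and $Q$ is the union of the complete bipartite graphs on $P\cap P_x$ and $Q\cap Q_x$. Replace each of the latter that has an edge by a spanning tree. The union stays connected, and hence
\[|N_i|\le|P|+|Q|-1\le\sum_{x\in S_i}(d(x)-1).\]
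This contradicts \eqref{small}. So $\pi$ exists for every $i$, and $H$ is $k$-edge-colorable.
\end{proof}

\section{Connectivity in critical multigraphs}\label{sec:conn}

\begin{defn}[linked set]
A set $Y\subseteq V$ with $|Y|\ge2$ is \textit{linked} if $\lambda(Y,\rho)=d(Y)$ for some vertex $\rho\notin Y$. We call $\rho$ a \textit{root} of $Y$.
\end{defn}

\begin{obs}\label{side}
Suppose that $X\subseteq W\subseteq V-v$ and $d(W)=\lambda(X,v)$. If $|W|\ge2$, then $W$ is linked with root $v$.
\end{obs}

\begin{lem}\label{minimal}
Let $Y$ be an inclusion-minimal linked set with $|Y|\ge3$. For all distinct $u,v\in Y$,
\[\lambda(u,v)=\min\{d(u),d(v)\},\qquad\lambda(u,Y-u)=d(u),\qquad d(Y-u)>d(Y).\]
\end{lem}

\begin{proof}
Let $\rho$ be a root of $Y$. For $Z\subseteq V-\rho$ we have $d(Z\cup Y)\ge d(Y)$, so submodularity of the cut function gives
\begin{equation}\label{uncross}
d(Z\cap Y)\le d(Z).
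\end{equation}
Apply this to the side of a minimum cut that avoids $\rho$. We see that any two disjoint nonempty subsets of $Y$ are separated by a minimum cut with one side $W\subsetneq Y$.

For the sets $\{u\}$ and $\{v\}$, Observation~\ref{side} and the minimality of $Y$ force $|W|=1$. This proves the first equality. For the sets $\{u\}$ and $Y-u$, they exclude $W=Y-u$. So $W=\{u\}$, which proves the second. Finally, if $d(Y-u)\le d(Y)$, then \eqref{uncross} shows that $Y-u$ is linked with root $\rho$, a contradiction.
\end{proof}

\begin{lem}\label{structure}
Let $H$ be a nontrivial $t$-critical multigraph with $\Delta(H)\le k-1$. Then one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item There are distinct vertices $y,a,b$ and an integer $s\ge1$ such that $\mu(a,b)\ge s$, $\lambda(y,\{a,b\})\ge t-s$, and every vertex has degree at least $2s$.
\item There is a linked set $\{a,b\}$ with $\df(a)\le\df(b)$ such that every other vertex has degree at least $2\df(a)+\df(b)+2$.
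\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{basic}, $n\ge5$ and \eqref{degree} holds.

Suppose first that $\lambda(u,v)=\min\{d(u),d(v)\}$ for all distinct $u,v\in V$. List the vertices as $y_1,\ldots,y_n$ so that the numbers $\delta_i=\df(y_i)$ are nondecreasing. By \eqref{degree}, all degrees are at least $2+2\delta_3$. If $\mu(y_1,y_j)>\delta_2$ for some $j\ge3$, then (A) holds with $(y,a,b)=(y_2,y_1,y_j)$ and $s=\delta_2+1$. Otherwise
\[\mu(y_1,y_2)\ge2+(\delta_2+\cdots+\delta_n)-(n-2)\delta_2>\delta_3,\]
and (A) holds with $(y,a,b)=(y_3,y_1,y_2)$ and $s=\delta_3+1$.

So we may assume that some minimum cut between two vertices has at least two vertices on each side. By Observation~\ref{side} both sides are linked. Hence there are two disjoint minimal linked sets $Y$ and $Y'$. Put
\[\tau(X)=\df(X)-\max_{x\in X}\df(x),\]
and name the two sets so that $\tau:=\tau(Y)\le\tau(Y')$. By \eqref{degree},
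\begin{equation}\label{light}
d(x)\ge2+2\tau\ \ (x\in V),\qquad d(x)\ge2+\df(Y)+\tau\ \ (x\notin Y).
\end{equation}
If $|Y|=2$, the second inequality gives (B).

Now let $Y=\{y_1,\ldots,y_m\}$ with $m\ge3$, where the numbers $\delta_i=\df(y_i)$ are nondecreasing. Then $\tau=\delta_1+\cdots+\delta_{m-1}$. Suppose that (A) fails. Taking $s=\delta_i+1$ and using \eqref{light}, we get for all distinct vertices $y,a,b$:
\begin{equation}\label{thin}
\text{if } i<m \text{ and }\lambda(y,\{a,b\})\ge d(y_i),\text{ then }\mu(a,b)\le\delta_i.
\end{equation}

\noindent\textbf{Case 1:} $m=3$.
\smallskip

The second equality of Lemma~\ref{minimal} and \eqref{thin} give $\mu(y_2,y_3)\le\delta_1$ and $\mu(y_1,y_3)\le\delta_2$. So at most $\tau<d(y_3)/2$ edges at $y_3$ lie inside $Y$. Then $d(Y-y_3)<d(Y)$, contrary to Lemma~\ref{minimal}.
\medskip

\noindent\textbf{Case 2:} $m\ge4$.
\smallskip

Use the first equality of Lemma~\ref{minimal}, and apply \eqref{thin} with $y=y_1$, $y=y_2$ and $y=y_3$. This gives, respectively,
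\[\mu(y_i,y_j)\le\delta_i\ \ (2\le i<j),\qquad\mu(y_1,y_j)\le\delta_2\ \ (j\ge3),\qquad\mu(y_1,y_2)\le\delta_3.\]
Hence every vertex of $Y$ has at most $2\delta_2+\delta_3+\cdots+\delta_{m-1}\le\tau+\delta_2$ edges inside $Y$. If $\rho$ is a root of $Y$, it follows that
\begin{equation}\label{count}
k\ge d(\rho)\ge d(Y)\ge mk-\df(Y)-m(\tau+\delta_2).
\end{equation}
On the other hand, $k>\df(Y)+\tau$ by \eqref{light}. Also $\df(Y)\ge\tau+\delta_2$ and $\tau\ge2\delta_2$. Therefore
\[(m-1)k>\df(Y)+(m-2)(\tau+\delta_2)+3\tau\ge\df(Y)+m(\tau+\delta_2),\]
which contradicts \eqref{count}.
\end{proof}

\section{Path systems and the immersion conjecture for line graphs}\label{sec:route}

\begin{notation}
To keep the two kinds of edges apart, we call the edges of $L(H)$ \textit{links} in this section. Let $S,T\subseteq V$ be disjoint. A \textit{path system} from $S$ to $T$ is a set of edge-disjoint paths of $H$, each directed from $S$ to $T$ and with no inner vertex in $S\cup T$, whose union has no directed cycle. If $\lambda(S,T)\ge j$, then $j$ edge-disjoint paths from $S$ to $T$ with the fewest edges in total form a path system. The \textit{first edges}, \textit{last edges} and \textit{inner vertices} of a system are those of its paths. An edge of $H$ that lies on none of the paths is \textit{free}.

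We build paths in $L(H)$ by moving tokens along links. Let $I$ be the set of first edges, and let $B$ be a set of \textit{labels}, none of which is an edge of the system. A \textit{demand graph} is a simple graph on $I\cup B$ in which $B$ is independent. Its edges are called \textit{demands}. Each demand has two tokens, which start at its two ends. Tokens on labels never move. A demand is \textit{met} once its tokens are at the same place, and they are then removed.
\end{notation}

\begin{lem}\label{shift}
Consider a path system whose inner vertices have degree at least $2\ell-1$, and a demand graph in which every first edge has degree at most $\ell$. The tokens can be moved, with no link used more than once in total, so that the following hold.
\begin{enumerate}[label=(\roman*)]
\item Every token of an unmet demand is on a last edge or a label, and no two unmet demands occupy the same pair of places.
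\item A token of an unmet demand that lies on a first edge has never moved.
\item Every link used joins two edges that share an inner vertex. It does not join two last edges, and it joins two first edges only if it is a demand.
\end{enumerate}
\end{lem}

\begin{proof}
Process the inner vertices in an order compatible with the directions of the paths. The \textit{front} is initially $I$. Processing $x$ replaces the edges of the system that enter $x$ by those that leave $x$. Between steps we maintain the following properties:
\begin{itemize}
\item every token is on the front or on a label;
\item no two unmet demands occupy the same pair of places;
\item no front edge holds more than $\ell$ tokens.
\end{itemize}
Suppose that $x$ has $r$ entering edges, $r$ leaving edges and $q$ free edges. Since $2r+q\ge2\ell-1$, we have $r+q\ge\ell$. We process $x$ in four stages.
\medskip

\noindent(1) For each entering edge $f$, assign each token on $f$ to a \textit{holder}. At most $r$ of these tokens are assigned to $f$ itself, and at most one to each free edge at $x$. If the last move of a token was from a free edge $h$ at $x$ to $f$, we assign that token to $h$. All this is possible because $r+q\ge\ell$ and the link $hf$ has been used at most once.
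\medskip

\noindent(2) If the tokens of a demand lie on two entering edges $f,f'$, move one of them along the link $ff'$. This demand is now met. Different demands use different links here.
\medskip

\noindent(3) Move each remaining token on an entering edge to its holder. If its last move came from that holder, we erase the last move instead of making a new one. Now every holder has at most $r$ tokens.
\medskip

\noindent(4) Form a bipartite multigraph with one edge for each of these tokens, joining its holder to the place of the other token of its demand. That place is a label or a front edge not entering $x$. Before stage (1) it shared at most one demand with each entering edge. So the maximum degree is at most $r$, and there are at most $r\ell$ edges. Color them as in Theorem~\ref{konig}, using the $r$ leaving edges as colors. Move each token to the leaving edge given by its color.
\medskip

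Because the coloring is proper, stage (4) uses no link twice and puts no two demands on the same pair of places. Because it is equalized, each leaving edge receives at most $\ell$ tokens. So the three properties are maintained.

We must check that no link used at $x$ was used at an earlier vertex $x'$. Such a link would join two parallel edges between $x'$ and $x$. Neither of them enters $x'$. So the move at $x'$ went from a free edge $h$ to an edge $f$ that leaves $x'$ and enters $x$. The token that made this move is still on $f$ when $x$ is reached, and it is the only token on $f$ assigned to $h$. Hence the link $hf$ is not used again.

At the end the front consists of the last edges, which gives (i). First edges are neither free nor leaving edges, so a token moves onto one only when its demand is met. This gives (ii). Every link used at $x$ has an entering edge or a free edge as one end, so it does not join two last edges. It can join two first edges only in stage (2). In that event both tokens were at their starting places, and the link is a demand. This gives (iii).
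\end{proof}

\begin{thm}\label{imm}
For every multigraph $H$, the graph $L(H)$ contains an immersion of $K_{\chi'(H)}$.
\end{thm}

\begin{proof}
Let $t=\chi'(H)$. By Observation~\ref{trivial} and Theorem~\ref{hub}, we may assume that $H$ is nontrivial and $t$-critical with $\Delta(H)\le k-1$. So (A) or (B) of Lemma~\ref{structure} holds. It suffices to join the pairs of terminals by walks with pairwise disjoint sets of links, since each walk contains a path.
\medskip

\noindent\textbf{Case 1:} (A) holds.
\smallskip

Take a system of $t-s$ paths from $y$ to $\{a,b\}$, with set of first edges $I$. Let $B$ be a set of $s$ edges between $a$ and $b$. The terminals are the members of the two cliques $I$ and $B$. Apply Lemma~\ref{shift} with $\ell=s$, with $B$ as the set of labels, and with all pairs between $I$ and $B$ as demands.

By (iii), no link inside $I$ and no link at a member of $B$ is used. Each movable token ends on a last edge, and every last edge is adjacent to every member of $B$. Move each such token to its label. By (i), these moves use distinct links. Together with the links inside $I$ and inside $B$, this gives the immersion.
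\medskip

From now on (B) holds, and $\rho$ is a root of $\{a,b\}$. Put
\[s=t-d(a),\qquad\sigma=t-d(b),\qquad m=d(a)+d(b)-\mu(a,b)-t.\]
Then $s\le\sigma$, and (B) says that
\begin{equation}\label{room}
d(x)\ge\sigma+2s-1\qquad\text{for all }x\notin\{a,b\}.
\end{equation}
We have $m\ge0$, by Lemma~\ref{basic}(b) if $a$ and $b$ are adjacent, and by \eqref{degree} otherwise. The sets $F_a=E(a)\setminus E(b)$ and $F_b=E(b)\setminus E(a)$ have sizes $\sigma+m$ and $s+m$. Since $\{a,b\}$ is linked, there is a path system from $\{a,b\}$ to $\rho$ whose set of first edges is $F_a\cup F_b$.

Choose $B\subseteq F_b$ with $|B|=s$, consisting of whole classes of parallel edges and a part of at most one further class. Let $D=F_b\setminus B$. The terminals are the $t$ members of $E(a)\cup B$. Call the links inside $E(a)$ and inside $E(b)$ \textit{reserved}. Every pair of terminals is joined by a reserved link, except for the pairs $(f,\beta)\in F_a\times B$.

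Write $B=\{\beta_1,\ldots,\beta_s\}$ and $D=\{d_1,\ldots,d_m\}$, and index $F_a=\{f_i\}$ by the integers modulo $\sigma+m$. For $1\le i\le s$ and $1\le j\le m$, represent the pair $(f_{i+j},\beta_i)$ by the demand $f_{i+j}d_j$. A walk for this demand can be completed by the reserved link $d_j\beta_i$. Represent every other pair $(f,\beta)$ by the demand $f\beta$.

Since $s,m\le\sigma+m$, each pair is represented once and the demands are distinct. They form a simple graph $\Lambda$ between $F_a$ and $F_b$. In $\Lambda$, the members of $F_a\cup D$ have degree $s$ and the members of $B$ have degree $\sigma$.
\medskip

\noindent\textbf{Case 2:} (B) holds and $\sigma\le2s$.
\smallskip

By \eqref{room}, all inner vertices have degree at least $2\sigma-1$. Apply Lemma~\ref{shift} to $\Lambda$ with $\ell=\sigma$ and no labels. The two tokens of each unmet demand then lie on two last edges. These are adjacent at $\rho$, and we use the link between them. By (i) and (iii), these links are distinct and new.

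No reserved link has been used. Indeed, no token visits an edge between $a$ and $b$, and all other edges at $a$ or $b$ are first edges. By (ii) and (iii), a link used between two first edges is a demand, so it joins $F_a$ to $F_b$. Completing the walks that end in $D$, we obtain the immersion.
\medskip

\noindent\textbf{Case 3:} (B) holds and $\sigma>2s$.
\smallskip

For $\beta\in B$, let $Q_\beta$ be the path of the system that starts with $\beta$. Obtain $H^-$ from $H$ by deleting the edges of these $s$ paths. By \eqref{room}, every vertex outside $\{a,b\}$ has degree at least $\sigma-1\ge2s$ in $H^-$.

Apply Lemma~\ref{shift} in $H^-$ to the remaining paths and to $\Lambda$, with $\ell=s$ and with $B$ as the set of labels. Finish the demands between $F_a$ and $D$ at $\rho$, as in Case~2. All links used so far are unreserved and lie in $L(H^-)$. For each $\beta\in B$, the movable tokens of the demands at $\beta$ occupy a set $T_\beta$ of $\sigma$ distinct edges of $H^-$ at $\rho$. These tokens started in $F_a$, so $T_\beta\cap E(b)=\emptyset$ by (ii).

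We reach these tokens along the paths $Q_\beta$. If $B$ contains some but not all of the edges from $b$ to a vertex $x_0\ne\rho$, let $B_0$ be the set of edges of $B$ at $x_0$. Otherwise let $B_0=\emptyset$. The \textit{blocks} are $B_0$, if it is nonempty, and the sets $\{\beta\}$ with $\beta\in B\setminus B_0$. For each block $C$ we define a flow in $L(H)$, using the paths $Q_\beta$ with $\beta\in C$.

Let $x$ be an inner vertex of exactly $r\ge1$ of these paths. Choose $\sigma-r$ edges at $x$, called \textit{helpers}, as follows.
\begin{itemize}
\item If $C=B_0$ and $x=x_0$, choose edges that are not incident with $b$ and not on these paths. There are $d(x_0)-\mu(b,x_0)-r$ such edges, and this is at least $\sigma-r$ by Lemma~\ref{basic}(b).
\item Otherwise choose edges of $H^-$, of which there are at least $\sigma-1$ at $x$.
\end{itemize}
Send one unit from each of the $r$ entering edges to each of the $r$ leaving edges and to each helper. Send one unit from each helper to each leaving edge. At $\rho$, send one unit from the last edge of $Q_\beta$ to each member of $T_\beta$, for every $\beta\in C$. Every entering edge sends $\sigma$ units and every leaving edge receives $\sigma$ units. So we have a flow in which each member of $C$ supplies $\sigma$ units, and each token with a label in $C$ absorbs one unit.

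Suppose that a link occurs twice in this flow. Then it joins two parallel edges and occurs once at each of their ends. An entering edge and a leaving edge are never parallel, so exactly one of the two edges lies on the paths of $C$. This edge receives a unit along the link at its tail and returns a unit at its head. Cancel these two units. Afterwards every link carries at most one unit.

All members of $C$ send one unit to each member of the same set $X_C$ of $\sigma$ edges, and these units are not cancelled. We have $X_C\cap E(b)=\emptyset$. For $C=B_0$ this follows from the choice of the helpers. For any other block $\{\beta\}$, either $\beta$ ends at $\rho$ and $X_C=T_\beta$, or no edge parallel to $\beta$ lies in $H^-$. Every link of the flow has an end on the paths of $C$. Hence the flow uses no reserved link and no link of $L(H^-)$.

Different blocks use different links. To see this, note that a link used by two blocks would join a path edge of one to a path edge of the other, and only $B_0$ uses such links.

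Remove the units on the links between $C$ and $X_C$, and decompose the remaining flow into paths, possibly trivial, and cycles. Attach the paths to the walks of the tokens. Now consider the demands that represent the pairs in $F_a\times C$. Each has a walk from its end in $F_a$ to a member of $X_C\cup D$. Exactly $|C|$ of these walks start at each member of $F_a$, and exactly $|C|$ end at each member of $X_C\cup D$.

Regard the walks as the edges of a $|C|$-regular bipartite multigraph on disjoint copies of $F_a$ and $X_C\cup D$. By Theorem~\ref{konig}, they can be properly colored with the members of $C$. Extend each walk of color $\beta$ by the link from its end to $\beta$. These links exist, are distinct, and have not been used. Each $f\in F_a$ is now joined to each $\beta\in C$. Doing this for all blocks completes the immersion.
\end{proof}

\begin{note}
The order $\chi'(H)$ in Theorems~\ref{odd} and~\ref{imm} cannot be increased in general, since $L(H)$ may be a complete graph. By Catlin's examples, the immersion in Theorem~\ref{imm} cannot be replaced by a subdivision.
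\end{note}

\section{Open problems}

\begin{enumerate}
\item Theorem~\ref{imm} does not give the strong immersions conjectured by Lescure and Meyniel. Only Case~3 of its proof routes paths through terminals, namely when a helper belongs to $F_a$. Can this be avoided?

\item Can all paths in Theorem~\ref{imm} be chosen to have odd length? This would extend the result of \cite{jqt} to every multigraph. Lemma~\ref{shift} gives no control over parity, since a token crosses a vertex in either one or two moves.

\item Chudnovsky and Fradkin \cite{cf} extended Theorem~\ref{rs} to quasi-line graphs. Do Theorems~\ref{odd} and~\ref{imm} extend in the same way?

\item Theorem~\ref{rs} was proved without the Goldberg--Seymour theorem. It would be good to have proofs of our two theorems that also avoid it.
\end{enumerate}

\end{document}
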